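# Entropy-bounded solutions of the degenerate Navier–Stokes–Fourier system with far-field vacuum: all exponents, the critical decay rate, and global expanding flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the full compressible Navier–Stokes equations in $\mathbb R^3$ with transport coefficients proportional to $\theta^\nu$ and vacuum at infinity. For $0<\delta=(\gamma-1)\nu<1$, local solutions with bounded entropy were known when $4\gamma+3\delta\le7$ (without heat conduction) or $\gamma+\delta\le2$ (with heat conduction). We prove local existence and uniqueness for all $\gamma>1$ and $\nu\ge0$, with or without heat conduction, for a class of data containing the earlier ones. When $\delta<1$ the density may decay like $|x|^{-2/(1-\delta)}$. This rate is optimal for heat-conducting gases with $2\gamma+3\delta>3$. We also construct global expanding solutions with uniformly bounded entropy.

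## 1. Introduction and results

Consider in $\mathbb R^3$ the system

$$
\begin{aligned}
&\rho_t+\operatorname{div}(\rho u)=0,\\
&\rho(u_t+u\cdot\nabla u)+\nabla P=\operatorname{div}(\theta^\nu Q(u)),\\
&c_v\rho(\theta_t+u\cdot\nabla\theta)+P\operatorname{div}u=\theta^\nu H(u)+\kappa\operatorname{div}(\theta^\nu\nabla\theta).
\end{aligned}\tag{1.1}
$$

Here $P=R\rho\theta=Ae^{S/c_v}\rho^\gamma$, where $S$ is the entropy and $c_v=R/(\gamma-1)$, and

$$Q(u)=\alpha(\nabla u+\nabla u^\top)+\beta\operatorname{div}u\,I,\qquad H(u)=Q(u):\nabla u\ge0 .$$

Throughout, the constants satisfy

$$A,R,\alpha>0,\qquad 2\alpha+3\beta\ge0,\qquad \kappa\ge0,\qquad\gamma>1,\qquad\nu\ge0,$$

and all estimates may depend on them. We write $\delta=(\gamma-1)\nu$, $Lu=-\operatorname{div}Q(u)$, $\langle x\rangle=(1+|x|^2)^{1/2}$ and $B_r=B(0,r)$. We also set $D^j=\{f:\nabla^jf\in L^2\}$ and $D^1_*=D^1\cap L^6$.

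### 1.1. Previous results

Duan, Xin and Zhu [1] proved local existence and uniqueness of "regular solutions", which have bounded entropy, when

$$\kappa=0,\qquad 0<\delta<1,\qquad 4\gamma+3\delta\le7 .$$

With $h=\rho_0^{\delta-1}$, their hypotheses are $\rho_0>0$ and, for some $3<q<\infty$,

$$
\begin{gathered}
\rho_0^{\gamma-1},\ S_0-\bar S\in D^1_*\cap D^3,\quad u_0\in H^3,\quad \nabla h\in L^q\cap D^2,\quad\nabla^2h\in L^3,\quad\nabla\sqrt h\in L^6,\\
\sqrt h\,\nabla u_0,\quad hLu_0,\quad \sqrt h\,\nabla(hLu_0),\quad\sqrt h\,\nabla^2e^{S_0/c_v}\ \in L^2 .
\end{gathered}\tag{1.2}
$$

For $\rho_0=\langle x\rangle^{-a}$ this means $\frac1{2(\gamma-1)}<a<\frac1{1-\delta}$.

In [2] they treated $\kappa>0$, $0<\delta<1$, $\gamma+\delta\le2$ under similar hypotheses, which require $a<\frac2{3(1-\delta)}$. They asked whether fast decay of $\rho_0$ makes the entropy unbounded. Cao and Jiang [3] obtained a two-dimensional version, again for $\gamma+\delta\le2$. To my knowledge these are the best multidimensional results on entropy-bounded solutions of (1.1) with $\nu>0$ and far-field vacuum.

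For a monatomic gas, $\gamma=5/3$, kinetic theory gives $\nu=\frac12,1,\frac52$ for hard spheres, Maxwell molecules and ionized gases. The result of [1] covers none of these, and [2] covers only the first.

For constant coefficients, Li and Xin proved that bounded entropy propagates for densities decaying no faster than $|x|^{-2}$ [4], and that it fails for fast decay in one dimension [5]. For the isentropic degenerate system, Li, Lü and Yuan [6] allow all $\gamma>1$ and $0<\delta<1$ in exterior domains, with $a<1/(1-\delta)$. Global expanding isentropic flows were constructed by Xin and Zhu [7] and, for a spherically symmetric free boundary problem, by Hu, Xin and Yuan [8].

### 1.2. Local well-posedness

A *scale* is a function $\ell:\mathbb R^3\to(0,\infty)$ with Lipschitz constant at most $1/8$. Fix a scale and data $U_0=(\rho_0,u_0,\theta_0)$ with $\rho_0,\theta_0>0$. For a state $U=(\rho,u,\theta)$, its *chart* at $z\in\mathbb R^3$ is

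$$V^z(y)=(q^z,v^z,\tau^z)(y)=\Big(\log\frac{\rho}{\rho_0(z)},\ \frac{u}{\sqrt{\theta_0(z)}},\ \log\frac\theta{\theta_0(z)}\Big)\big(z+\ell(z)y\big).$$

Set $N_j(U)=\sup_z\|\nabla V^z\|_{H^{j-1}(B_1)}$.

**Definition.** Let $m\in\{2,3\}$. Data $U_0\in H^m_{\rm loc}$ are *$m$-admissible with constant $K$* if, for some scale $\ell$,

$$|u_0|^2+\theta_0+\theta_0^\nu/\rho_0\le K\ell^2,\qquad N_m(U_0)\le K,$$

and, if $m=2$, also $\theta_0^\nu/\rho_0\ge\ell^2/K$.

A *controlled solution* is an a.e. solution $U\in L^\infty(0,T;H^2_{\rm loc})\cap H^1(0,T;L^2_{\rm loc})$ with $U(0)=U_0$ and $\rho,\theta>0$, such that

$$\mathcal B:=\Big|\log\frac\rho{\rho_0}\Big|+\Big|\log\frac\theta{\theta_0}\Big|+\frac{|u-u_0|}{\sqrt{\theta_0}}\ \text{ is bounded},\qquad\sup_z\int_0^T\|\nabla v^z\|^4_{L^\infty(B_1)}dt<\infty .$$

**Theorem 1.** *Let $\gamma>1$, $\nu\ge0$ and $\kappa\ge0$ be arbitrary, and let $U_0$ be $m$-admissible with constant $K$. There is $T=T(K)>0$ such that (1.1) has a unique controlled solution on $[0,T]$. Moreover:*

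1. *$\mathcal B\le1$. In particular $|S-S_0|\le\gamma c_v$ on $[0,T]\times\mathbb R^3$.*
2. *If $j\ge m$ and $N_j(U_0)<\infty$, then $\sup_{t\le T}N_j(U(t))<\infty$. The solution is classical if $N_4(U_0)<\infty$, and smooth if all $N_j(U_0)$ are finite.*
3. *If $\rho_0(1+|u_0|^2+\theta_0)\in L^1$, then mass, momentum and total energy are conserved.*

The next corollary compares this with [1, 2].

**Corollary 2.** *Let $\gamma>1$, $0\le\delta<1$ and $\kappa\ge0$. Put $h=\rho_0^{\delta-1}$ and $b_0=(5-2\gamma-3\delta)/4$. Suppose that $\rho_0>0$, $(\rho_0,u_0,S_0)\in L^\infty\cap H^2_{\rm loc}$, and*

$$
\begin{gathered}
\nabla\sqrt h\in L^\infty,\qquad\nabla^2h\in L^2+L^\infty,\\
h^{-1/4}\nabla S_0,\quad h^{1/4}\Delta e^{S_0/c_v},\quad\rho_0^{b_0}\sqrt h\,\nabla u_0,\quad\rho_0^{b_0}hLu_0\ \in L^2 .
\end{gathered}\tag{1.3}
$$

*Then the data are $2$-admissible. All data allowed in [1] or [2] satisfy (1.3), and the solutions constructed there coincide with that of Theorem 1.*

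Thus (1.2) alone suffices whenever $2\gamma+3\delta\le5$. For larger $\gamma$ one adds only the last two conditions of (1.3), which are automatic if $u_0$ has compact support. No third derivatives are needed.

Let $\mathcal S^p$ be the class of smooth $f$ with $|\nabla^jf|\le C_j\langle x\rangle^{p-j}$ for all $j\ge0$. For time-dependent functions these bounds are understood to be uniform in $t$.

**Corollary 3.** *Let $\gamma>1$, $\nu\ge0$ and $\kappa\ge0$. Let $a>0$ satisfy $a(1-\delta)\le2$, and put $s=a(\gamma-1)$. Suppose that*

$$\log(\langle x\rangle^a\rho_0)\in\mathcal S^0,\qquad S_0\in\mathcal S^0,\qquad u_0\in\mathcal S^{-s/2}.$$

*Then the data are $3$-admissible, and the solution is smooth and stays in these classes.*

*If also $u_0\in\mathcal S^{-1-s}$ and $s>1/2$, then $u\in C([0,T];H^j)$ for all $j$. If in addition $\kappa=0$, $0<\delta<1$, $a(1-\delta)<1$ and $S_0-\bar S\in D^1_*\cap D^3$, then the solution is a regular solution in the sense of [1, Definition 1.1].*

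Faster decay is admissible when $\delta\ge1$. With $u_0,S_0-\bar S\in C_c^\infty$, one may take $\rho_0=e^{-\langle x\rangle}$ and $\ell=1$. If $\delta>1$, one may take $\rho_0=e^{-|x|^2}$ and $\ell=1/(8\langle x\rangle)$.

### 1.3. Optimality and global solutions

**Theorem 4.** *Let $\kappa>0$ and $\delta<1$. Let $U$ be continuous on $[0,T]\times\mathbb R^3$, with $\rho,\theta>0$, and a classical solution of (1.1) for $t>0$. Suppose that $S$, $\operatorname{div}u$ and $u/\langle x\rangle$ are bounded. Then*

$$\inf_x\,\langle x\rangle^a\rho_0(x)>0\qquad\text{whenever}\quad a(1-\delta)\ge2\ \text{ and }\ a(\gamma-1+\delta)>1 .$$

If $2\gamma+3\delta>3$, the value $a=2/(1-\delta)$ is allowed. In that range, take $\kappa>0$, $\delta<1$, $\rho_0=\langle x\rangle^{-a}$ and $u_0,S_0-\bar S\in C_c^\infty$. By Corollary 3 and Theorem 4, a local classical solution with bounded $S$ and $\nabla u$ exists **if and only if** $a\le2/(1-\delta)$. Theorem 4 also answers the question in [2] for solutions with bounded velocity gradient. I do not claim that this rate is optimal when $\kappa=0$.

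**Theorem 5.** *Let $2\alpha+3\beta=0$, $1<\gamma\le5/3$, $\delta>2/3$ and $\kappa\ge0$. Let $(\rho_0,w_0,\theta_0)$ be $3$-admissible with constant $K$. There is $\Lambda_0(K)$ such that, for $\Lambda\ge\Lambda_0$, system (1.1) with data $(\rho_0,\Lambda x+w_0,\theta_0)$ has a solution for all $t\ge0$. With $\lambda=1+\Lambda t$ and $b=\frac32(\gamma-1)$, it satisfies*

$$\Big|\log\frac{\lambda^3\rho(t,\lambda x)}{\rho_0(x)}\Big|+\Big|\log\frac{\lambda^{2b}\theta(t,\lambda x)}{\theta_0(x)}\Big|+\frac{\lambda^b\,|u(t,\lambda x)-\Lambda x-\lambda^{-1}w_0(x)|}{\sqrt{\theta_0(x)}}\le1 .$$

*In particular $|S(t,\lambda x)-S_0(x)|\le\gamma c_v$ for all $t,x$. The solution is smooth if all $N_j(\rho_0,w_0,\theta_0)$ are finite.*

The velocity here grows linearly at infinity. No symmetry or smallness of $(\rho_0,w_0,\theta_0)$ is required. For example, $\rho_0=\langle x\rangle^{-6}$ with $w_0,S_0-\bar S\in C_c^\infty$ gives global smooth flows with finite mass, finite energy and uniformly bounded entropy.

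**Method.** We measure velocity in units of the local sound speed and length in units of $\ell$. In these units the viscous heating, which is the singular term in [1], has the same bounded coefficient as the viscosity. One energy estimate, uniform over all charts, then replaces the singularly weighted estimates of [1, 2].

Several classical ideas are used. Uniformly local Sobolev spaces go back to Kato [11], and the uniqueness proof adapts the relative entropy method [12]. The barrier in Theorem 4 is modelled on the tails of fast diffusion [13]. Theorem 5 uses the expansion mechanism of Serre and Grassin [14, 15]; for expanding flows without bulk viscosity see also [16].

## 2. The equations in a chart

To prove Theorems 1 and 5 together, we consider

$$
\begin{aligned}
&\rho_t+\phi\operatorname{div}(\rho u)=0,\\
&\rho(u_t+\phi\,u\cdot\nabla u+\sigma u)+\phi\nabla P=\psi\operatorname{div}(\theta^\nu Q(u)),\\
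&c_v\rho(\theta_t+\phi\,u\cdot\nabla\theta)+\phi P\operatorname{div}u=\psi\big(\theta^\nu H(u)+\kappa\operatorname{div}(\theta^\nu\nabla\theta)\big),
\end{aligned}\tag{2.1}
$$

where $\phi(t),\psi(t)\in(0,1]$ and $\sigma(t)\ge0$. In the definition of $\mathcal B$ we replace $u-u_0$ by $u-\Sigma u_0$, where $\Sigma(t)=\exp(-\int_0^t\sigma)$. When $m=2$ we always take $\phi=\psi=1$ and $\sigma=0$.

**Proposition 6.** *Let $U_0$ be $m$-admissible with constant $K$. There is $T(K)\in(0,1]$, independent of $\phi,\psi,\sigma$, with the following property. If $T\le T(K)$ and $\phi,\psi,\sigma$ are continuous on $[0,T]$, then (2.1) has a unique controlled solution on $[0,T]$. It satisfies $\mathcal B\le1$, and $\sup_tN_j(U(t))<\infty$ whenever $j\ge m$ and $N_j(U_0)<\infty$.*

We first record two facts about charts. Since $N_2(U_0)\le K$, Morrey's inequality bounds the oscillation of $V^z(0,\cdot)$ on $B_1$ by $CK$. Chaining along segments gives

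$$\ell\simeq\ell(z),\quad\rho_0\simeq\rho_0(z),\quad\theta_0\simeq\theta_0(z),\quad|u_0-u_0(z)|\le C\sqrt{\theta_0(z)}\qquad\text{on }B(z,3\ell(z)),\tag{2.2}$$

with constants depending only on $K$.

Next, $B(z,2\ell(z))$ is covered by a bounded number of balls $B(z',\ell(z'))$ with centres in it. By (2.2), a norm of $\nabla V^z$ on $B_2$ is at most a constant times the sum of the corresponding norms of $\nabla V^{z'}$ on $B_1$. The same holds for components of $\nabla V^z$ and for differences of two states. We call this *covering*. The centres $z'$ do not depend on time.

Now fix $z$ and drop it from the notation. Put

$$\omega=\phi\,\frac{\sqrt{\theta_0(z)}}{\ell(z)},\qquad\varepsilon=\psi\,\frac{\theta_0(z)^\nu}{\rho_0(z)\ell(z)^2},\qquad D=\partial_t+\omega v\cdot\nabla,\qquad\mu=e^{\nu\tau-q}.$$

Then $\omega^2,\varepsilon\le K$, and $\varepsilon\ge1/K$ if $m=2$. The values of $\varepsilon$ in neighbouring charts are comparable.

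For a matrix $\xi$, let $\mathcal A\xi=\alpha\xi+(\alpha+\beta)(\operatorname{tr}\xi)I$. Then $\operatorname{div}Q(v)=\operatorname{div}(\mathcal A\nabla v)$, and $\mathcal A\xi:\xi\ge\alpha|\xi|^2$ because $\alpha+\beta>0$. System (2.1) becomes

$$
\begin{aligned}
Dq+\omega\operatorname{div}v&=0,\\
Dv+\sigma v+R\omega e^\tau\nabla(q+\tau)&=\varepsilon\operatorname{div}(\mu\mathcal A\nabla v)+\varepsilon F_1,\\
c_vD\tau+R\omega\operatorname{div}v&=\varepsilon\kappa\operatorname{div}(\mu\nabla\tau)+\varepsilon F_2,
\end{aligned}\tag{2.3}
$$

where

$$F_1=\nu\mu Q(v)\nabla\tau-(\mathcal A\nabla v)\nabla\mu,\qquad F_2=\mu e^{-\tau}H(v)+\kappa\mu\nabla(q+\tau)\cdot\nabla\tau .$$

The parabolic unknowns are $W=(v,\tau)$ if $\kappa>0$ and $W=v$ if $\kappa=0$. Write $Z=\nabla V$ and $Y=\nabla W$. Both $F_i$ are bilinear in $(Y,Z)$, with coefficients smooth in $(q,\tau)$. If $\kappa=0$, then $F_2$ is quadratic in $Y$.

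## 3. A priori estimates

Fix $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$. Unmarked norms are taken over $B_2$. We use the Gagliardo–Nirenberg–Moser product and composition inequalities, the embedding $H^1\subset L^6$, and

$$\|f\|_3^2\le C\|f\|_2\|f\|_{H^1},\qquad\|f\|_\infty^2\le C\|f\|_{H^1}\|f\|_{H^2}.\tag{3.1}$$

For an integer $j\ge2$, set

$$\mathsf n=\|Z\|_{H^{j-1}},\qquad\mathsf d=\|Y\|_{H^j},\qquad\mathsf p=1+\|Y\|_\infty,\qquad\mathcal R=\mathsf p^2\mathsf n^2+\mathsf p\,\mathsf n\sqrt\varepsilon\,\mathsf d,$$

$$E=\sum_{1\le|k|\le j}\int\chi^2\big(R|\partial^kq|^2+e^{-\tau}|\partial^kv|^2+c_v|\partial^k\tau|^2\big).$$

**Lemma 7.** *Let $V$ be a smooth solution of (2.3) with $|q|+|\tau|+\omega|v|+\omega+\varepsilon\le K_1$ on $B_2$. Assume one of the following:*

- *(a) $\|Z\|_\infty\le M$;*
- *(b) $j\le3$, $\|Z\|_{H^1}\le M$ and $\varepsilon\ge1/K_1$.*

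*Then*

$$E'+c\,\varepsilon\|\nabla Y\|^2_{H^{j-1}(B_1)}\le C\mathcal R,\tag{3.2}$$

*with $c=c(K_1,j)>0$ and $C=C(K_1,M,j)$. In case (a) the same holds with $\chi\equiv1$ and both balls replaced by $\mathbb R^3$, provided the norms are finite.*

*Proof.* **Step 1: products.** A *product* is an expression

$$F(q,\tau)\,\partial^{k_1}Z\cdots\partial^{k_r}Z,\qquad r\ge2,\qquad\sum_i(|k_i|+1)\le j+1,$$

where $F$ is smooth and each $Z$ stands for one of its components. It is *good* if at least one of these components belongs to $Y$. Let $f$ denote finite sums of products, and $g$ finite sums of good products. We claim that, for $1\le|k|\le j$,

$$\varepsilon\|g\|_2^2+\mathsf n\|g\|_2+\int_{B_2}|f||\partial^kv|\le C\mathcal R.\tag{3.3}$$

In case (a), Moser's inequality bounds every product in $L^2$ by $C\|Z\|_\infty^{r-1}\|Z\|_{H^{j-1}}\le C\mathsf n$. This gives (3.3).

In case (b), the products with $r\ge3$ have the form $Z^3$ or, if $j=3$, also $Z^2\nabla Z$ and $Z^4$. Their $L^2$ norms are bounded by constant multiples of $\|Z\|_6^3$, $\|Z\|_6^2\|\nabla Z\|_6$ and $\|Z\|_6^3\|Z\|_\infty$, hence by $C\mathsf n$.

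The products with $r=2$ have the form $Z\nabla^iZ$ with $i\le j-1$ or, if $j=3$, also $\nabla Z\nabla Z$. Their $L^{3/2}$ norms are bounded by constant multiples of $\|Z\|_6\|\nabla^iZ\|_2$ and $\|\nabla Z\|_2\|\nabla Z\|_6$, hence by $C\mathsf n$. For the good ones, (3.1) gives

$$\|Y\nabla^iZ\|_2\le\mathsf p\mathsf n,\qquad\|Z\nabla^iY\|_2\le\|Z\|_6\|\nabla^iY\|_3\le C\sqrt{\mathsf n\mathsf d},$$

and, if $j=3$,

$$\|\nabla Y\nabla Z\|_2\le\|\nabla Y\|_\infty\|\nabla Z\|_2\le C\sqrt{\mathsf n\mathsf d}.$$

Also $\|\partial^kv\|_3\le C\sqrt{\mathsf n\mathsf d}$. Since $\varepsilon\ge1/K_1$, we have $\mathsf n\mathsf d\le C\mathcal R$, and (3.3) follows.

If $\kappa=0$, Moser's inequalities give, in both cases, $\|F_2\|_{H^j}\le C(\mathsf p\mathsf d+\mathsf p^2\mathsf n)$. Hence

$$\varepsilon\,\mathsf n\|F_2\|_{H^j}\le C\mathcal R.\tag{3.4}$$

**Step 2: the energy inequality.** Write $V_k=\partial^kV$. Differentiating (2.3) gives

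$$
\begin{aligned}
Dq_k+\omega\operatorname{div}v_k&=\omega g,\\
Dv_k+\sigma v_k+R\omega e^\tau\nabla(q_k+\tau_k)&=\omega f+\varepsilon\operatorname{div}(\mu\mathcal A\nabla v_k+g),\\
c_vD\tau_k+R\omega\operatorname{div}v_k&=\omega g+\begin{cases}\varepsilon\operatorname{div}(\kappa\mu\nabla\tau_k+g),&\kappa>0,\\ \varepsilon\,\partial^kF_2,&\kappa=0.\end{cases}
\end{aligned}
$$

In the parabolic equations we wrote $\partial^kF_i$ as one derivative of a sum of good products. Multiply the equations by $2\chi^2Rq_k$, $2\chi^2e^{-\tau}v_k$ and $2\chi^2\tau_k$, integrate, and add.

The term containing $\sigma$ is nonnegative and is dropped. The acoustic terms combine into

$$2R\omega\int\chi^2\operatorname{div}\big((q_k+\tau_k)v_k\big)=O(\mathsf n^2).$$

The terms $\omega f$, $\omega g$ and $\varepsilon\partial^kF_2$ contribute $O(\mathcal R)$ by (3.3) and (3.4). After integration by parts and Young's inequality, the divergence terms contribute at most

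$$-2c\varepsilon\|\chi\nabla W_k\|_2^2+C\varepsilon\big(\|g\|_2^2+\mathsf n^2+\|\,|Z||v_k|\,\|_2^2\big).$$

The components of $Z\otimes v_k$ are good products, so the last expression is at most $-2c\varepsilon\|\chi\nabla W_k\|_2^2+C\mathcal R$.

The terms containing $D$ give the time derivative of the energy, an error $O(\mathsf p\mathsf n^2)$, and $\int\chi^2e^{-\tau}|v_k|^2D\tau$. In this integral, substitute the third equation of (2.3) and integrate the conduction term by parts. Since $|F_2|\le C|Z|^2$, its absolute value is at most

$$c\varepsilon\|\chi\nabla v_k\|_2^2+C\mathsf p\mathsf n^2+C\varepsilon\|\,|Z||v_k|\,\|_2^2\le c\varepsilon\|\chi\nabla v_k\|_2^2+C\mathcal R .$$

Summing over $k$ proves (3.2). The proof on $\mathbb R^3$ is the same. ∎

Call admissible data *simple* if they are smooth, equal to a constant state with zero velocity outside a compact set, and have a scale bounded above and below by positive constants.

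We use the classical local existence theorem for symmetric hyperbolic–parabolic systems [9, Chapter II]. For (2.3) on $\mathbb R^3$, with constants $\omega,\varepsilon>0$ and $\sigma\ge0$, it reads as follows. Let $\bar V=(\bar q,0,\bar\tau)$ be constant, let $j\ge4$, and let $V(0)-\bar V\in H^j$. Then there is a unique local solution with $V-\bar V\in C_tH^j$ and $Y\in L^2_tH^j$. For fixed $j$, $\bar V$ and coefficients, its existence time is bounded below in terms of $\|V(0)-\bar V\|_{H^j}$.

Lemma 7 applies to these solutions. At top order the energy identity is justified by Friedrichs' commutator lemma.

**Lemma 8.** *Let $U_0$ be simple and $m$-admissible with constant $K$, and let $\phi,\psi,\sigma$ be step functions. There is $T_0(K)\in(0,1]$ such that the solution exists on $[0,T_0]$ and satisfies $\mathcal B\le1$ and*

$$\sup_tN_m(U)^2+\sup_z\int_0^{T_0}\big(\varepsilon\|Y\|_{H^m}^2+\mathsf p^4\big)dt\le C(K).\tag{3.5}$$

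*For $j>m$, $\sup_tN_j(U)$ is bounded in terms of $K$, $j$ and an upper bound for $N_j(U_0)$.*

*Proof.* For a time interval $I=[t_0,t_1]\subset[0,1]$ on which the solution exists, put

$$X_j(I)^2=\sup_{t\in I}N_j(U(t))^2+\sup_z\int_I\varepsilon\|Y\|^2_{H^j(B_1)}dt,\qquad\Pi(I)^2=\sup_z\int_I\mathsf p^2dt\ge|I| .$$

These quantities are finite and continuous in $t_1$, because the data are simple.

As long as $\mathcal B\le1$, (2.2) gives the first hypothesis of Lemma 7 with $K_1=K_1(K)$. Suppose that (a) or (b) holds in every chart. Integrating (3.2), and using Cauchy–Schwarz and covering, we get

$$X_j(I)^2\le C(K,j)\,N_j(U(t_0))^2+C(K,M,j)\big(\Pi(I)^2+\Pi(I)\big)X_j(I)^2 .$$

Hence there are $\eta=\eta(K,M,j)>0$ and $A_j=A_j(K)\ge1$ such that

$$\Pi(I)\le\eta\quad\Longrightarrow\quad X_j(I)\le A_jN_j(U(t_0)).\tag{3.6}$$

Note that $A_j$ does not depend on $M$.

Assume that on $[0,t]$

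$$\mathcal B\le1,\qquad X_m([0,t])\le2A_mK.\tag{3.7}$$

Then (a) holds if $m=3$, and (b) holds for $j\le3$ if $m=2$, with $M=M(K)$. If $m=3$, then $\mathsf p\le C(K)$. If $m=2$, then (3.1) gives $\mathsf p^4\le C(K)(1+\varepsilon\|Y\|_{H^2}^2)$. In both cases

$$\sup_z\int_0^t\mathsf p^4\le C(K),\qquad\Pi(I)\le C(K)|I|^{1/4}\quad\text{for }I\subset[0,t].\tag{3.8}$$

By (3.6), $X_m([0,t])\le A_mK$ if $t$ is small in terms of $K$.

Next, (2.3) and (3.7) give

$$\|(q_t,\ v_t+\sigma v,\ \tau_t)\|_{L^2(B_1)}\le C(K).\tag{3.9}$$

Let $G=(q-q(0),\,v-\Sigma v(0),\,\tau-\tau(0))$, where $(0)$ refers to time zero. Since $\sigma\ge0$, (3.9) yields $\|G\|_{L^2(B_1)}\le Ct$. Also $\|\nabla G\|_{H^1(B_1)}\le C$. Therefore

$$\|G\|_{L^\infty(B_1)}\le C\|G\|_{L^2(B_1)}^{1/4}\|G\|_{H^2(B_1)}^{3/4}\le C(K)t^{1/4}.$$

Evaluating at $y=0$ gives $\mathcal B\le1/2$ for $t$ small in terms of $K$. By continuity, (3.7) holds up to a time $T_0(K)$, as long as the solution exists. This proves (3.5) on that interval.

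For $j>m$, use (3.8) to split the time interval into boundedly many pieces with $\Pi\le\eta$, and iterate (3.6). If $m=2$, do this first for $j=3$ using (b). Once $N_3$ is bounded, (a) is available for every $j$.

It remains to continue the solution. We have bounded $\rho^{\pm1}$, $\theta^{\pm1}$, $u$ and $\nabla U$ on $\mathbb R^3$, by constants that may depend on the simple data. Extend one chart to all of $\mathbb R^3$ and apply the whole-space form of Lemma 7. After absorbing $\sqrt\varepsilon\,\mathsf d$ it gives $E'\le CE$. The equations then bound $\|V-\bar V\|_{L^2(\mathbb R^3)}$ as in (3.9). So no $H^j$ norm blows up. Applying the local theorem on each interval where $\phi,\psi,\sigma$ are constant, we reach $T_0$. ∎

## 4. Existence in Proposition 6

**Lemma 9.** *Let $U_0$ be $m$-admissible with constant $K$. There are simple data $U_0^n$, with scales $\ell_n$, that are $m$-admissible with a constant $C(K)$ and satisfy:*

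- *$U_0^n\to U_0$ locally uniformly, and $\ell_n=\ell$ on $B_n$;*
- *$N_j(U_0^n)\le C(K,j)(1+N_j(U_0))$ for $m\le j\le n$.*

*Proof.* We use the partition of unity for a slowly varying metric [10, §1.4]. It provides balls $B(z_i,\ell(z_i))$ of bounded overlap and nonnegative $\varphi_i\in C_c^\infty(B(z_i,\ell(z_i)))$ with

$$\sum_i\varphi_i=1,\qquad|\nabla^j\varphi_i|\le C_j\,\ell(z_i)^{-j}.$$

Let $f=(\log\rho_0,u_0,\log\theta_0)$, and put

$$\bar f=\sum_if(z_i)\varphi_i,\qquad g_n=\sum_{i\le n}(f-f(z_i))\varphi_i .$$

On any compact set, $\bar f+g_n=f$ for large $n$. In the chart at $z$, with velocities divided by $\sqrt{\theta_0(z)}$, (2.2) gives

$$\|\bar f-f(z)\|_{C^j(B_1)}\le C(K,j),\quad|g_n|\le C(K),\quad\|g_n\|_{H^j(B_1)}\le C(K,j)(1+N_j(U_0)).\tag{4.1}$$

Choose a $1$-Lipschitz map $\Phi\in C_c^\infty(\mathbb R^3;\mathbb R^3)$ equal to the identity on $B_1$. For example, take $\Phi(x)=\zeta(|x|)x$ with a cutoff satisfying $-1\le r\zeta'(r)\le0$. Put $\Phi_r(x)=r\Phi(x/r)$ and

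$$\ell_n=\ell\circ\Phi_r,\qquad f_n=\bar f\circ\Phi_r+g_n .$$

Then $\ell_n$ is a scale, bounded above and below. Take $r\ge\max(n,\ell(0))$ so large that every ball $B(z,\ell_n(z))$ meeting $\operatorname{supp}g_n$ lies in $B_r$. This is possible because such a ball has radius at most $\frac87\max_{\operatorname{supp}g_n}\ell$. On these balls $\Phi_r$ is the identity and (4.1) applies.

For any other $z$, let $z'=\Phi_r(z)$. For $y\in B_1$ we have

$$f_n(z+\ell_n(z)y)=\bar f\big(z'+\ell(z')\Psi(y)\big),\qquad\Psi(y)=\frac{\Phi_r(z+\ell(z')y)-z'}{\ell(z')} .$$

Here $\Psi(B_1)\subset B_1$. Since $\ell(z')\le Cr$, we have $|\nabla^j\Psi|\le C_j(\ell(z')/r)^{j-1}\le C_j'$. So (4.1) gives the derivative bounds in these charts as well.

For every $z$, the difference $f_n(z)-f(\Phi_r(z))$ is bounded by $C(K)$, with the velocity measured in units of $\sqrt{\theta_0(\Phi_r(z))}$. Hence the pointwise admissibility conditions also hold.

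Outside a compact set, $f_n$ and $\ell_n$ are constant. Multiply the velocity by $\chi(x/r')$ with $r'$ large. This does not increase its size and changes the derivative norms arbitrarily little. Finally, mollify with a sufficiently small parameter. ∎

Approximate $\phi,\psi,\sigma$ uniformly by step functions obeying the same constraints. Lemmas 8 and 9 give solutions $U^n$ on $[0,T]$ for every $T\le T(K):=T_0(C(K))$.

On each compact set, $U^n$ is bounded in $L^\infty_tH^m$, and $\rho^n,\theta^n$ are bounded below. By (3.9), $\partial_tU^n$ is bounded there in $L^\infty_tL^2$. By the Aubin–Lions lemma, a subsequence converges in $C([0,T];W^{1,4}_{\rm loc})$. This suffices to pass to the limit in (2.1).

For fixed $z$ we have $\ell_n(z)=\ell(z)$ eventually, and $U_0^n(z)\to U_0(z)$. The bounds of Lemma 8 therefore pass to the limit, chart by chart, by lower semicontinuity. The limit is a controlled solution satisfying (3.5) and the bounds of Proposition 6.

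## 5. Uniqueness in Proposition 6

Let $U$ be the solution just constructed, and let $\tilde U$ be any controlled solution with the same data. In a chart, put $\varrho=e^q$, $\vartheta=e^\tau$ and $\pi=R\varrho\vartheta$. Write $[F]=\tilde F-F$, and set

$$r=[q],\qquad w=[v],\qquad s=[\vartheta],\qquad\xi=|r|+|w|+|s| .$$

The functions $\xi$, $\tilde\varrho^{\pm1}$, $\tilde\vartheta^{\pm1}$ and $\omega\tilde v$ are bounded on $B_2$, uniformly in $z$. In this section let $\mathsf p=1+\|Y\|_\infty+\|\nabla\tilde v\|_\infty$. It is bounded in $L^4(0,T)$, uniformly in $z$.

With $\tilde D=\partial_t+\omega\tilde v\cdot\nabla$, subtraction gives

$$
\begin{aligned}
\tilde Dr+\omega\operatorname{div}w&=-\omega w\cdot\nabla q,\\
\tilde\varrho(\tilde Dw+\sigma w)+\omega\nabla[\pi]&=\varepsilon\operatorname{div}[\vartheta^\nu Q(v)]-[\varrho](Dv+\sigma v)-\omega\tilde\varrho\,w\cdot\nabla v,\\
c_v\tilde\varrho\tilde Ds+\omega\tilde\pi\operatorname{div}w&=\varepsilon[\vartheta^\nu H(v)]+\varepsilon\kappa\operatorname{div}[\vartheta^\nu\nabla\vartheta]\\
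&\quad-\omega[\pi]\operatorname{div}v-c_v[\varrho]D\vartheta-c_v\omega\tilde\varrho\,w\cdot\nabla\vartheta .
\end{aligned}
$$

Let $\Theta=\vartheta$ if $m=3$, and $\Theta=1$ if $m=2$. In both cases $\nabla\Theta$ is bounded. Multiply the equations by $\chi^2R\tilde\varrho\Theta r$, $\chi^2w$ and $\chi^2s/\Theta$. Using the continuity equation for $\tilde\varrho$, we obtain an identity for the derivative of

$$e=\frac12\int\chi^2\tilde\varrho\,\big(R\Theta r^2+|w|^2+c_vs^2/\Theta\big).$$

The damping term has a favourable sign. We estimate the others.

*Dissipative terms.* We have $H(w)\ge0$ pointwise and $\int H(\chi w)\ge\alpha\|\nabla(\chi w)\|_2^2$. Hence

$$\int\chi^2\tilde\vartheta^\nu H(w)\ge c\|\chi\nabla w\|_2^2-C\|w\|_2^2 .$$

Moreover,

$$[\vartheta^\nu Q(v)]=\tilde\vartheta^\nu Q(w)+O(\mathsf p|s|),\qquad|[\vartheta^\nu H(v)]|\le C(\mathsf p|\nabla w|+\mathsf p^2|s|),$$

and $[\vartheta^\nu\nabla\vartheta]=\tilde\vartheta^\nu\nabla s+O(\mathsf p|s|)$ if $\kappa>0$. So the three terms with a factor $\varepsilon$ contribute at most

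$$-c\varepsilon\big(\|\chi\nabla w\|_2^2+\kappa\|\chi\nabla s\|_2^2\big)+C\mathsf p^2\|\xi\|_2^2.\tag{5.1}$$

*Acoustic terms.* These equal $\omega\int\chi^2J\operatorname{div}w+O(\|\xi\|_2^2)$, where $J=R\tilde\varrho\Theta r+\tilde\pi s/\Theta-[\pi]$. If $m=3$, then

$$J=R\tilde\varrho\vartheta\,(r-1+e^{-r})+R\tilde\varrho s^2/\vartheta=O(\xi^2),$$

so the contribution is $O(\mathsf p\|\xi\|_2^2)$. If $m=2$, then $J=O(\xi)$ and $\varepsilon\ge1/K$, so the term is absorbed by (5.1).

*Remaining terms.* Let $\Gamma=|Z|+\varepsilon|Z|^2+\varepsilon|\nabla Y|$. By (2.3), $|Dv+\sigma v|+|D\vartheta|\le C\Gamma$. The remaining terms are bounded by

$$C\mathsf p\|\xi\|_2^2+C\int\chi^2\big(\xi|w|\Gamma+\xi|s||D\vartheta|+\xi^2|\tilde D\Theta|\big).$$

If $m=3$, then $|\tilde D\Theta|\le C\Gamma$ and $\|\Gamma\|_\infty\le C(1+\varepsilon\|Y\|_{H^3})$.

If $m=2$, then $\tilde D\Theta=0$ and $\|\Gamma\|_3^2\le C(1+\|Y\|_{H^2})$. For any $\eta>0$,

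$$\int\chi^2\xi|w|\Gamma\le\|\xi\|_2\|\chi w\|_6\|\Gamma\|_3\le\eta\|\chi\nabla w\|_2^2+C_\eta(1+\|\Gamma\|_3^2)\|\xi\|_2^2 .$$

The term with $|s||D\vartheta|$ is treated in the same way if $\kappa>0$. If $\kappa=0$, we use $|D\vartheta|\le C\mathsf p^2$.

In all cases,

$$e'\le C\big(\mathsf p^2+\varepsilon\|Y\|_{H^m}\big)\|\xi\|^2_{L^2(B_2)} .$$

By (3.5), the coefficient is bounded in $L^2(0,T)$, uniformly in $z$. The function $\Xi(t)=\sup_z\|\xi\|^2_{L^2(B_1)}$ is bounded. If $\Xi(t_0)=0$, then integration and covering give

$$\sup_{[t_0,t_1]}\Xi\le C(t_1-t_0)^{1/2}\sup_{[t_0,t_1]}\Xi,$$

with $C$ independent of $t_0$. Thus $\Xi=0$ on $[0,T]$ after finitely many steps. Proposition 6 is proved. ∎

## 6. Proofs of Theorems 1 and 5

**Proof of Theorem 1.** Apply Proposition 6 with $\phi=\psi=1$ and $\sigma=0$. Part 1 follows from

$$S-S_0=c_v\log(\theta/\theta_0)-R\log(\rho/\rho_0).$$

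The regularity statements in part 2 follow from Sobolev embedding and the equations.

For part 3, write (1.1) in conservation form. We have $|u|+\sqrt\theta\le C\ell$, $|u|\le|u_0|+\sqrt{\theta_0}$ and $\theta^\nu\le C\rho_0\ell^2$. So the conserved densities are bounded by $C\mathcal F$ and their fluxes by $C\ell\mathcal F$, where

$$\mathcal F=\rho_0\big(1+|u_0|^2+\theta_0+\ell^2|\nabla u|^2+\ell|\nabla\theta|\big).$$

By (2.2) and (3.5), the integral of $\mathcal F$ over any ball $B(z,\ell(z))$ is at most $C$ times that of $\rho_0(1+|u_0|^2+\theta_0)$. Summing over a cover of bounded overlap gives $\mathcal F\in L^\infty_tL^1$.

Test the conservation laws with $\chi(x/r)$. Since $\ell\le C\langle x\rangle$, the flux terms are at most $C\int_0^T\int_{|x|\ge r}\mathcal F$. This tends to zero as $r\to\infty$. ∎

**Proof of Theorem 5.** Put $x=\lambda X$ and

$$\rho=\lambda^{-3}\hat\rho(t,X),\qquad u=\Lambda X+\lambda^{-b}\hat u(t,X),\qquad\theta=\lambda^{-2b}\hat\theta(t,X).$$

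The material derivative becomes $\hat D=\partial_t+\lambda^{-1-b}\hat u\cdot\nabla_X$, and

$$\operatorname{div}u=\frac{3\Lambda}\lambda+\lambda^{-1-b}\operatorname{div}_X\hat u,\qquad\hat Du=\lambda^{-b}\Big(\hat D\hat u+(1-b)\frac\Lambda\lambda\hat u\Big).$$

Since $2\alpha+3\beta=0$, the tensor $Q$ is trace free and vanishes on dilations. Therefore

$$Q(u)=\lambda^{-1-b}Q(\hat u),\qquad H(u)=\lambda^{-2-2b}H(\hat u).$$

Using $2bc_v=3R$ and $2b\nu=3\delta$, we find that (1.1) is equivalent to (2.1) for $(\hat\rho,\hat u,\hat\theta)$, with data $(\rho_0,w_0,\theta_0)$ and coefficients

$$\phi_0=\lambda^{-1-b},\qquad\psi_0=\lambda^{1-3\delta},\qquad\sigma_0=(1-b)\Lambda/\lambda .$$

Here $\sigma_0\ge0$ because $\gamma\le5/3$.

Introduce the time $t'=\int_0^t(\phi_0+\psi_0)$. Since $\delta>2/3$, it maps $[0,\infty)$ onto $[0,T_\Lambda)$, where

$$T_\Lambda=\frac1\Lambda\Big(\frac1b+\frac1{3\delta-2}\Big).$$

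In this time the coefficients are $(\phi,\psi,\sigma)=(\phi_0,\psi_0,\sigma_0)/(\phi_0+\psi_0)$. They are smooth on $[0,T_\Lambda)$, with $\phi,\psi\in(0,1]$ and $\sigma\ge0$.

Choose $\Lambda_0$ so that $T_{\Lambda_0}\le T(K)$. Proposition 6 gives a solution on each $[0,T]$ with $T<T_\Lambda$. By uniqueness these solutions agree, so they define a solution for all $t\ge0$. Since $\Sigma=\lambda^{b-1}$, the stated inequality is exactly $\mathcal B\le1$. The change of variables preserves $\theta/\rho^{\gamma-1}$, which gives the entropy bound. Smoothness follows from the bounds on $N_j$. ∎

## 7. Proof of Theorem 4

Let $w=\theta^{\nu+1}$. Since $S$ is bounded, $w\simeq\rho^{\gamma-1+\delta}$. Because $H(u)\ge0$ and $\operatorname{div}u$ is bounded, the temperature equation gives

$$\Delta w\le k\,(w_t+u\cdot\nabla w+Cw),\qquad0<k=\frac{c_v\rho}{\kappa\theta^\nu}\le Cw^p,\qquad p=\frac{1-\delta}{\gamma-1+\delta}>0.\tag{7.1}$$

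Put $n=a(\gamma-1+\delta)$. By hypothesis, $n>1$ and $np\ge2$. On $[0,T]\times\{|x|\ge1\}$ define

$$\underline w=\eta\,t^{1/p}|x|^{-n},\qquad\eta>0 .$$

For $t>0$ we have, with constants independent of $\eta$,

$$\Delta\underline w=\frac{n(n-1)}{|x|^2}\,\underline w,\qquad\underline w^{\,p}\le\frac{\eta^pt}{|x|^2},\qquad|\underline w_t|+|u\cdot\nabla\underline w|+C\underline w\le\frac{C'}t\,\underline w .$$

Take $\eta$ so small that $\underline w<w$ on $[0,T]\times\{|x|=1\}$.

Suppose that $\underline w-w$ is positive somewhere. Since $w>0$ and $\underline w\to0$ uniformly as $|x|\to\infty$, it attains a positive maximum at a point with $t>0$ and $|x|>1$. At that point,

$$w<\underline w,\qquad\nabla w=\nabla\underline w,\qquad w_t\le\underline w_t,\qquad\Delta\underline w\le\Delta w .$$

Then (7.1) gives $n(n-1)\le C\eta^p$, which is false for small $\eta$. Hence $w\ge\underline w$, and so $\rho(T,x)\ge c\langle x\rangle^{-a}$ on $\mathbb R^3$.

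Let $X(t)$ be a particle path starting at $x$. The bounds on $u/\langle x\rangle$ and $\operatorname{div}u$ give $\langle X(T)\rangle\le C\langle x\rangle$ and $\rho(T,X(T))\le C\rho_0(x)$. Therefore $\rho_0(x)\ge c\langle x\rangle^{-a}$. ∎

## 8. Proofs of the corollaries

**Proof of Corollary 2.** Take $\ell=c\sqrt h$, with $c$ small enough that $\ell$ is a scale. It is bounded below, $\theta_0\simeq\rho_0^{\gamma-1}$, and $\theta_0^\nu/\rho_0\simeq\ell^2$. So the pointwise conditions hold.

The function $y\mapsto h(z+\ell(z)y)/h(z)$ is bounded above and below on $B_2$ and has bounded gradient. Its Hessian is $c^2(\nabla^2h)(z+\ell(z)y)$, which is bounded in $L^2(B_1)$. This bounds $\nabla q^z$ in $H^1(B_1)$.

For $\mathcal P=\Delta$ or $\mathcal P=L$, the interior elliptic estimate and scaling give

$$\|\nabla_y(f(z+\ell(z)y))\|_{H^1(B_1)}\le C\big\|\,\ell^{-1/2}|\nabla f|+\ell^{1/2}|\mathcal Pf|\,\big\|_{L^2(B(z,2\ell(z)))} .$$

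Taking $f=e^{S_0/c_v}$ bounds the entropy in the chart, and hence $\nabla\tau^z$. Taking $f=u_0$ bounds $\nabla v^z$, because

$$\ell^{-1/2}\theta_0^{-1/2}\simeq\rho_0^{b_0}\sqrt h,\qquad\ell^{1/2}\theta_0^{-1/2}\simeq\rho_0^{b_0}h .$$

So the data are $2$-admissible.

In both [1] and [2] one has $\gamma+\delta\le2$, so $b_0\ge0$. Their data have $\rho_0,u_0,S_0,\nabla h$ bounded and $\nabla^2h\in L^3\subset L^2+L^\infty$. They also have

$$\nabla S_0,\quad\sqrt h\,\Delta e^{S_0/c_v},\quad\sqrt h\,\nabla u_0,\quad hLu_0\ \in L^2 .$$

Thus (1.3) holds.

It remains to check that their solutions are controlled. They have the required local regularity. Also $u\in L^\infty_tL^2$, and $\rho,u,\nabla u,S,\nabla\rho^{\delta-1}$ are bounded. The function $\rho^{\delta-1}\nabla u$ is bounded too, since it is locally bounded and its gradient lies in $L^\infty_t(L^2\cap L^6)$.

The continuity equation now bounds $\partial_t\log\rho$. So $\rho\simeq\rho_0$ and $\theta\simeq\theta_0$. Since $\gamma+\delta\le2$,

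$$\ell|\nabla u|\le C\ell^{-1}\le C\sqrt{\theta_0}.$$

Averaging over $B(z,\ell(z))$ gives $|u|\le C(\ell^{-3/2}+\ell^{-1})\le C\sqrt{\theta_0}$. These solutions are therefore controlled, and uniqueness applies. ∎

**Proof of Corollary 3.** Take $\ell=\langle x\rangle/8$. Then $\theta_0\simeq\langle x\rangle^{-s}$ and $\theta_0^\nu/\rho_0\simeq\langle x\rangle^{a(1-\delta)}\le C\ell^2$, and all $N_j(U_0)$ are finite. Theorem 1 and Sobolev embedding give the first assertion.

Now let $u_0\in\mathcal S^{-1-s}$ and $0<p<1+s$. With $k=\theta^\nu/\rho\le C\langle x\rangle^2$, the momentum equation reads

$$u_t+u\cdot\nabla u=\operatorname{div}(k\mathcal A\nabla u)+O\big(k\langle x\rangle^{-1}|\nabla u|\big)+O\big(\langle x\rangle^{-1-s}\big).$$

Let $\zeta=\langle x\rangle^{p-3/2}\langle\eta x\rangle^{-2-s}$ with $0<\eta\le1$. Then $|\nabla\zeta|\le C\zeta/\langle x\rangle$, uniformly in $\eta$. Testing with $\zeta^2u$ and absorbing the gradient terms gives

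$$\frac d{dt}\|\zeta u\|_{L^2(\mathbb R^3)}^2\le C\|\zeta u\|_{L^2(\mathbb R^3)}^2+C .$$

Letting $\eta\to0$, we get $\langle x\rangle^{p-3/2}u\in L^\infty_tL^2$. Hence $\|u(z+\ell(z)\,\cdot)\|_{L^2(B_1)}\le C\langle z\rangle^{-p}$. All derivatives of $u(z+\ell(z)\,\cdot)$ are uniformly bounded, so interpolation gives $u\in\mathcal S^{-p}$ for every $p<1+s$.

If $s>1/2$ we may take $p>3/2$. Smoothness and dominated convergence then give $u\in C([0,T];H^j)$ for all $j$.

Under the final hypotheses, take $p$ close to $1+s$. Then

$$\rho^{\gamma-1}\in\mathcal S^{-s},\qquad\nabla\rho^{\delta-1}\in\mathcal S^{a(1-\delta)-1},\qquad S_t=-u\cdot\nabla S+\rho^{-1}\theta^{\nu-1}H(u)\in\mathcal S^{-2}.$$

The functions $\rho^{(\delta-1)/2}\nabla u$, $\rho^{\delta-1}\nabla u$ and $\rho^{\delta-1}\nabla^2u$ lie in $\mathcal S^{-p}$, hence in $C_tH^j$ for all $j$. It also follows that

$$\rho^{\gamma-1},\ e^{S/c_v}-e^{\bar S/c_v}\in C_t(D^1_*\cap D^3),\qquad\nabla\rho^{\delta-1}\in C_t(L^\infty\cap D^2).$$

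Together with $\rho>0$ and $S\in L^\infty$, these properties include all the requirements of [1, Definition 1.1]. ∎

**Remark (a change of class is necessary).** The main theorem of [1] also asserts $S_t\in L^\infty_tL^3$. Under hypotheses (1.2) alone, this is false when $0<\delta<1$ and $\gamma+\delta>2$.

To see this, take $S_0=\bar S$ and $\rho_0=\langle x\rangle^{-a}$ with $\frac1{2(\gamma-1)}<a<\frac1{1-\delta}$. Choose $|z_i|=2^i$, $l_i=\sqrt{h(z_i)}$, and a nonzero $\Psi\in C_c^\infty(B_1;\mathbb R^3)$. For large $i_0$ put

$$u_0=\sum_{i\ge i_0}i^{-1}l_i^{-3/2}\,\Psi\big((x-z_i)/l_i\big).$$

Then $h^{j/2}\nabla^ju_0\in L^2$ for $j\le3$, so (1.2) holds. However,

$$\|\rho_0^{\delta-\gamma}H(u_0)\|_{L^3(B(z_i,l_i))}\simeq i^{-2}\rho_0(z_i)^{2-\gamma-\delta}\to\infty .$$

For a regular solution, $u\cdot\nabla S\in L^\infty_tL^3$. The entropy equation and Fatou's lemma as $t\to0$ then exclude $S_t\in L^\infty_tL^3$.
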